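\documentclass[reprint,pre]{revtex4-2}
\usepackage{amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\e}{\mathrm{e}}
\newcommand{\ec}{\eta_{\mathrm{C}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Le}{\mathcal{L}}
\newcommand{\Pm}{P_{\mathrm{max}}}
\newcommand{\Pca}{P_{\mathrm{CA}}}

\begin{document}

\title{Globally optimal microscopic low-dissipation heat engine via cycloidal shortcuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the least work dissipated in driving an underdamped Brownian oscillator between two equilibrium states, at arbitrary damping and in arbitrary time. With the same quadratic control fields as a shortcut to isothermality, the optimal process is a cycloid in the plane of phase-space area and position variance. Its dissipation is exactly inversely proportional to the duration and is always below that of the best shortcut to isothermality. Anharmonic fields cannot improve it, except in expansions shorter than an explicit threshold. We then obtain the maximum power, the efficiency at maximum power, the power at any given efficiency and the optimal damping of the Carnot-like engine built from these processes. As the damping vanishes, the power of earlier shortcut engines and of all constant-mass engines tends to zero. The optimal engine, which modulates the effective mass, keeps a finite power.
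\end{abstract}

\maketitle

\section{\label{sec:intro}INTRODUCTION}

A central question of finite-time thermodynamics is how much power a heat engine can deliver, and at what efficiency. Curzon and Ahlborn answered it for an endoreversible engine~\cite{CA}, and Schmiedl and Seifert for an overdamped Brownian engine~\cite{SS}. Both efficiencies at maximum power begin as $\ec/2+\ec^2/8$, with $\ec$ the Carnot efficiency, and this expansion is universal under tight and symmetric coupling~\cite{ELV}. Esposito {\it et al}.\ recovered both results from the low-dissipation model, in which each isothermal branch dissipates in inverse proportion to its duration~\cite{EKLV}.

For prescribed dissipation coefficients, this model is now well understood. Holubec and Ryabov~\cite{HR}, Ma {\it et al}.~\cite{Ma} and Zhai~\cite{Zhai} bounded the efficiency at given power. Zhao, Gong and Tu found the exact power-efficiency boundary for three limiting ratios of the coefficients~\cite{ZGT}, and a parametrization for every ratio is given by Ye {\it et al}.~\cite{Ye}. Any further gain must come from lowering the coefficients, which is a microscopic problem.

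Shortcuts to isothermality~\cite{LQT} keep a Brownian particle in instantaneous equilibrium with a momentum-dependent auxiliary field, and their cost is minimized along geodesics of a thermodynamic metric~\cite{LCSD}. Zhao, Gong and Tu combined them with shortcuts to adiabaticity~\cite{Jar,Tu14} into an exactly low-dissipation engine and optimized its trap protocol~\cite{ZGT}. Chen optimized related cycles with a varying bath temperature~\cite{Chen22}. These optimizations are confined to instantaneous equilibrium states. Underdamped engines controlled by stiffness and temperature alone have been optimized at weak damping~\cite{DKL}, through an approximate equation of motion~\cite{CQ}, and numerically~\cite{CHM}. Optimal transport gives the exact minimum dissipation for overdamped motion~\cite{Aurell,DSak}, and lower bounds in the presence of inertia~\cite{Sabbagh,Watabe}. To our knowledge, the best performance allowed by the control fields of a shortcut engine has not been determined.

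Here we solve this problem. We keep the dynamics, the baths and the four corner states of Ref.~\cite{ZGT}, and drop the requirement of instantaneous equilibrium between the corners. Section~\ref{sec:rev} recalls the two kinds of shortcuts, and Sec.~\ref{sec:model} defines the engine. Section~\ref{sec:min} derives the minimum dissipation, first for quadratic and then for anharmonic controls. Sections~\ref{sec:emp} and~\ref{sec:front} give the resulting power and efficiency. Section~\ref{sec:comp} compares them with earlier engines, and Sec.~\ref{sec:con} concludes.

\section{\label{sec:rev}REVISITING THE TWO KINDS OF SHORTCUTS}

We set the Boltzmann constant and the bare mass to one. The original Hamiltonian is $H_o=p^2/2+\lambda^2x^2/2$.

\subsection{Shortcuts to isothermality}

In a bath with temperature $T$ and damping coefficient $\gamma$, a particle with total Hamiltonian $H$ feels the friction $-\gamma\dot x=-\gamma\partial_pH$. Its distribution obeys the generalized Kramers equation~\cite{LQT}
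\begin{equation}
\label{kramers}
\begin{aligned}
\partial_t\rho={}&-\partial_x(\rho\,\partial_pH)+\partial_p(\rho\,\partial_xH)\\
&+\gamma\,\partial_p(\rho\,\partial_pH+T\partial_p\rho).
\end{aligned}
\end{equation}
The choice
\begin{equation}
\label{sti}
H=H_o+\frac{\dot\lambda}{2\gamma\lambda}\left[(p-\gamma x)^2+\lambda^2x^2\right]
\end{equation}
maintains $\rho\propto\e^{-H_o/T}$. It modulates the coefficients of all three monomials $p^2$, $xp$ and $x^2$. The least work dissipated by such a process in time $\tau$ is $T\Sigma/\tau$, where~\cite{ZGT}
\begin{equation}
\label{Sigma}
\Sigma=\left[\int_{\lambda_i}^{\lambda_f}\frac{\dd\lambda}{\lambda}\sqrt{\frac1\gamma+\frac{\gamma}{\lambda^2}}\,\right]^2\ge\frac1\gamma\ln^2\frac{\lambda_f}{\lambda_i}.
\end{equation}
This coefficient diverges as $\gamma\to0$.

\subsection{Shortcuts to adiabaticity}

For an isolated particle, $H=H_o-\dot\lambda xp/(2\lambda)$ carries the equilibrium state $(\lambda_i,T_i)$ to the equilibrium state $(\lambda_f,T_f)$ with $T_f/\lambda_f=T_i/\lambda_i$~\cite{Jar,Tu14}. No heat is exchanged, and the duration can be made as short as desired.

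\section{\label{sec:model}MODEL AND ENERGETICS}

The engine passes through four equilibrium states of $H_o$. A hot branch with parameters $(T_h,\gamma_h)$ and duration $\tau_h$ leads from $\lambda_1$ to $\lambda_2=\zeta\lambda_1$, with $0<\zeta<1$. A cold branch with parameters $(T_c,\gamma_c)$ and duration $\tau_c$ leads from $\lambda_2T_c/T_h$ to $\lambda_1T_c/T_h$. As in Ref.~\cite{ZGT}, the branches are joined by shortcuts to adiabaticity of negligible duration. The entropy gained on the hot branch is $\Delta S=-\ln\zeta$, and $\ec=1-T_c/T_h$.

During a contact with a bath we allow any Hamiltonian
\begin{equation}
\label{general}
H=\tfrac12a(t)p^2+B(x,t)p+V(x,t)
\end{equation}
that joins the prescribed states. We call these \emph{general controls}. Jumps in time are allowed, and $\rho$ is assumed regular enough for the usual integrations by parts. The subclass
\begin{equation}
\label{quadratic}
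H=\tfrac12a(t)p^2+b(t)xp+\tfrac12c(t)x^2
\end{equation}
will be called \emph{quadratic controls}. It uses exactly the three fields of Eq.~(\ref{sti}).

Let $S=-\langle\ln\rho\rangle$ be the entropy and $\bar p(x)$ the mean momentum at position $x$. We define
\begin{equation}
\begin{gathered}
\sigma^2=\langle x^2\rangle-\langle x\rangle^2,\qquad A=\e^{S}/(2\pi\e),\\
\theta=\langle(p-\bar p)^2\rangle,\qquad I=\langle(\partial_p\ln\rho)^2\rangle,
\end{gathered}
\end{equation}
and the local mean velocity $u(x)=a\bar p+B$. The quantity $A$ measures the occupied area of phase space. In equilibrium $A=T/\lambda$ and $\sigma=A/\sqrt T$. Hence both branches run between the same two areas, $A_1=T_h/\lambda_1$ and $A_2=A_1/\zeta$.

Integrating Eq.~(\ref{kramers}) against $H$ and $-\ln\rho$ gives the absorbed heat flux and the entropy rate,
\begin{align}
\dot Q&=\gamma\left[Ta-\langle(\partial_pH)^2\rangle\right]=\gamma\left[Ta-a^2\theta-\langle u^2\rangle\right],\label{Qdot}\\
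\dot S&=\gamma(TI-a).\label{Sdot}
\end{align}
The dissipated work of a branch, that is, the work in excess of the free-energy change, is $W_d=\int_0^\tau R\,\dd t$ with $R=T\dot S-\dot Q$. For every real $\mu$, Eqs.~(\ref{Qdot}) and~(\ref{Sdot}) yield the identity
\begin{equation}
\label{identity}
\begin{aligned}
\frac{R-\mu\dot S}{\gamma}={}&\langle u^2\rangle-\frac{\mu^2}{4\theta}+\frac{(a\theta-T+\mu/2)^2}{\theta}\\
&+T(T-\mu)\left(I-\frac1\theta\right).
\end{aligned}
\end{equation}

We also need three elementary inequalities,
\begin{equation}
\label{three}
\langle u^2\rangle\ge\dot\sigma^2,\qquad I\theta\ge1,\qquad A^2\le\sigma^2\theta .
\end{equation}
The first two follow from the Cauchy-Schwarz inequality applied to $\sigma\dot\sigma=\langle(x-\langle x\rangle)u\rangle$ and $\langle(p-\bar p)\partial_p\ln\rho\rangle=-1$. For the third, the map $(x,p)\mapsto(x,p-\bar p(x))$ preserves entropy, and independent Gaussians maximize entropy at given variances~\cite{CT}.

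Denoting the dissipated works of the two branches by $W_h$ and $W_c$, the heats absorbed and released per cycle are
\begin{equation}
\label{heats}
Q_h=T_h\Delta S-W_h,\qquad Q_c=T_c\Delta S+W_c .
\end{equation}
The power is $P=(Q_h-Q_c)/(\tau_h+\tau_c)$ and the efficiency is $\eta=1-Q_c/Q_h$.

\section{\label{sec:min}MINIMUM DISSIPATION}

Consider one branch from $(\sigma_i,A_i)$ to $(\sigma_f,A_f)$, and write $\Delta A=|A_f-A_i|$ and $\tilde t=t/\tau$. For $0\le\omega<\pi$ we define
\begin{align}
\sigma_\omega(\tilde t)&=\frac{\sigma_i\sin[\omega(1-\tilde t)]+\sigma_f\sin(\omega\tilde t)}{\sin\omega},\label{sigmaw}\\
K(\omega)&=\frac{\omega}{\sin\omega}\left[(\sigma_i^2+\sigma_f^2)\cos\omega-2\sigma_i\sigma_f\right],\label{K}\\
G(\omega)&=2\omega\Delta A+\gamma K(\omega),\label{G}
\end{align}
with the values at $\omega=0$ understood as limits. Appendix~\ref{app:A} proves two facts. First, every $\sigma(t)$ with the given end values satisfies
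\begin{equation}
\label{wirt}
\int_0^\tau(\dot\sigma^2-k^2\sigma^2)\,\dd t\ge\frac{K(|k|\tau)}{\tau}\quad\text{if }|k|\tau<\pi,
\end{equation}
with equality only for $\sigma=\sigma_{|k|\tau}$. Second, $G$ is strictly concave, and its maximum lies at the unique $\phi\in(0,\pi)$ with
\begin{equation}
\label{phi}
\gamma\phi\int_0^1\sigma_\phi^2\,\dd\tilde t=\Delta A .
\end{equation}
We denote this maximum by
\begin{equation}
\label{L}
\Le^2=G(\phi)=\max_{0\le\omega<\pi}\left[2\omega\Delta A+\gamma K(\omega)\right].
\end{equation}

\subsection{Quadratic controls}

Under Eq.~(\ref{quadratic}) the state remains a centered Gaussian, possibly with correlations between $x$ and $p$. The three relations~(\ref{three}) are then equalities. Equations~(\ref{Qdot}) and~(\ref{Sdot}) give $\dot A/A=\gamma(T-a\theta)/\theta$ and $R=\gamma\dot\sigma^2+\gamma(T-a\theta)^2/\theta$, so that
\begin{equation}
\label{grushin}
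R=\gamma\dot\sigma^2+\frac{\dot A^2}{\gamma\sigma^2}.
\end{equation}
This expression is exact at any driving speed. It is the metric of the Grushin plane, whose geodesics are well known in geometry~\cite{ABB}. We minimize it by an argument that will extend to non-Gaussian states.

For any constant $k$,
\begin{equation}
\label{square}
R=2k\dot A+\gamma(\dot\sigma^2-k^2\sigma^2)+\frac{(\dot A-\gamma k\sigma^2)^2}{\gamma\sigma^2}.
\end{equation}
Take $k=\pm\phi/\tau$, with the sign of $A_f-A_i$. Integrating and using Eq.~(\ref{wirt}), we obtain
\begin{equation}
\label{main}
W_d\ge\frac{\Le^2}{\tau}.
\end{equation}
Equality holds if and only if
\begin{equation}
\label{path}
\sigma(t)=\sigma_\phi(t/\tau),\qquad A(t)=A_i+\gamma k\int_0^t\sigma^2\,\dd t'.
\end{equation}
By Eq.~(\ref{phi}) this path ends at $A_f$. Since $\sigma$ is sinusoidal, the path is an arc of a cycloid in the plane $(A,\gamma\sigma^2/2)$. It is generated, with $\langle xp\rangle=0$ throughout, by the fields
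\begin{equation}
\label{fields}
a=\frac{\sigma^2(T-kA)}{A^2},\quad b=\frac{\dot\sigma}{\sigma},\quad c=\frac{T-kA}{\sigma^2}-\gamma b,
\end{equation}
as verified in Appendix~\ref{app:A}. The final state is therefore the required equilibrium state, and $\Le^2/\tau$ is the exact minimum over quadratic controls for every $\tau$ and $\gamma$. We call this process the \emph{cycloidal shortcut}.

A shortcut to isothermality stays on the line $A=\sqrt T\sigma$, where Eq.~(\ref{grushin}) reproduces Eq.~(\ref{Sigma}). On that line, $\dot A=\gamma k\sigma^2$ would force $\ddot\sigma=2\gamma^2k^2\sigma^3/T>0$, whereas Eq.~(\ref{path}) requires $\ddot\sigma=-k^2\sigma<0$. Thus
\begin{equation}
\label{strict}
\Le^2<T\Sigma
\end{equation}
for all $\gamma$ and all $\lambda_i\ne\lambda_f$.

The size of $\Le$ is easy to estimate. The function $K$ decreases from $K(0)=\Delta A^2/T$, and for either branch of the engine it vanishes at
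\begin{equation}
\label{phi0}
\phi_0=\arccos\frac{2\zeta}{1+\zeta^2}=\int_0^{\Delta S}\frac{\dd s}{\cosh s}.
\end{equation}
Equation~(\ref{L}) then gives
\begin{equation}
\label{sandwich}
\max\left\{2\phi_0\Delta A,\frac{\gamma\Delta A^2}{T}\right\}\le\Le^2\le2\pi\Delta A+\frac{\gamma\Delta A^2}{T}.
\end{equation}
At strong damping we recover the optimal-transport value $\Le^2\simeq\gamma(\sigma_f-\sigma_i)^2$~\cite{SS,Aurell}. As $\gamma\to0$, we have $G(\omega)\to2\omega\Delta A$ for each $\omega<\pi$, and hence
\begin{equation}
\label{weak}
\Le^2\to2\pi\Delta A,\qquad\phi\to\pi .
\end{equation}
The divergence in Eq.~(\ref{Sigma}) is removed. The reason is visible in Eq.~(\ref{grushin}). At weak damping it costs little to widen the distribution in $x$, and a wide distribution changes its area cheaply.

\subsection{\label{sec:anh}General controls}

For non-Gaussian states, the last term of Eq.~(\ref{identity}) is still nonnegative provided $\mu\le T$. We choose the state-dependent value $\mu=\min(2kA,T)$. Then Eq.~(\ref{three}) gives $\mu^2/(4\theta)\le k^2A^2/\theta\le k^2\sigma^2$, and Eq.~(\ref{identity}) implies
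\begin{equation}
R\ge\min(2k,T/A)\,\dot A+\gamma(\dot\sigma^2-k^2\sigma^2).
\end{equation}
The first term is a total derivative, whether or not $A(t)$ is monotonic. With Eq.~(\ref{wirt}), every general control therefore satisfies
\begin{equation}
\label{master}
W_d\ge\int_{A_i}^{A_f}\min\left(2k,\frac TA\right)\dd A+\frac{\gamma K(|k|\tau)}{\tau}
\end{equation}
for all $|k|<\pi/\tau$. The case $k=0$ is the optimal-transport bound $\gamma(\sigma_f-\sigma_i)^2/\tau$.

For a compression, $k=-\phi/\tau$ gives Eq.~(\ref{main}) at every $\tau$. For an expansion, $k=\phi/\tau$ gives Eq.~(\ref{main}) whenever
\begin{equation}
\label{tau0}
\tau\ge\tau_0\equiv2\phi A_f/T .
\end{equation}
In both cases the cycloidal shortcut is optimal among all general controls.

There remain the expansions with $\tau<\tau_0$. Let $\phi(A)$ and $\Le(A)$ be defined by Eqs.~(\ref{phi}) and~(\ref{L}) with $A_f$ replaced by $A$, at fixed $\sigma_i$ and $\sigma_f$. The function $2\phi(A)A/T$ rises continuously from $0$ to $\tau_0$ on $(A_i,A_f]$, so it equals $\tau$ at a unique point $A_*$. Setting $k=T/(2A_*)$ in Eq.~(\ref{master}) gives
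\begin{equation}
\label{fast}
W_d\ge\frac{\Le^2(A_*)}{\tau}+T\ln\frac{A_f}{A_*}.
\end{equation}
Since $T/A<2k$ for $A>A_*$, the right-hand side is strictly below $G(k\tau)/\tau\le\Le^2/\tau$. Appendix~\ref{app:B} constructs anharmonic protocols that approach this value while their final states approach equilibrium in relative entropy. In that sense both Eq.~(\ref{fast}) and the threshold $\tau_0$ are sharp.

A simpler bound will also be useful. Taking $k=\phi/\tau_0$ in Eq.~(\ref{master}), and using the concavity of $G$ with $G(0)\ge0$, we find
\begin{equation}
\label{floor}
W_d\ge\frac{G(\phi\tau/\tau_0)}{\tau}\ge\frac{\Le^2}{\tau_0}\qquad(\tau<\tau_0).
\end{equation}

Equations~(\ref{Qdot})--(\ref{three}) also hold for $n$ coordinates with a common $a(t)$ and $\gamma$, if $Q$, $S$, $\sigma^2$, $\theta$, $I$ and $\langle u^2\rangle$ are taken per coordinate. Hence so does Eq.~(\ref{master}). Interactions switched on among $n$ such oscillators cannot bring the dissipation per oscillator below these bounds.

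\section{\label{sec:emp}EFFICIENCY AT MAXIMUM POWER}

Let $\Le_h$ and $\Le_c$ be given by Eq.~(\ref{L}) for the two branches, and put
\begin{equation}
\label{Pmax}
\Pm=\frac{(T_h-T_c)^2\Delta S^2}{4(\Le_h+\Le_c)^2}.
\end{equation}
For quadratic controls, Eq.~(\ref{main}) and the inequality of arithmetic and geometric means give
\begin{equation}
\label{tangent}
W_j+\Pm\tau_j\ge2\Le_j\sqrt{\Pm},\qquad j=h,c .
\end{equation}
The two right-hand sides add up to $(T_h-T_c)\Delta S$, so Eq.~(\ref{heats}) yields $P\le\Pm$. Equality is reached by cycloidal shortcuts of durations $\tau_j^*=\Le_j/\sqrt{\Pm}$. The corresponding efficiency is
\begin{equation}
\label{EMP}
\eta^*=\frac{\ec}{2-\ec\Le_h/(\Le_h+\Le_c)}.
\end{equation}
Equations~(\ref{Pmax}) and~(\ref{EMP}) have the standard low-dissipation form~\cite{SS,EKLV}, now with the smallest possible coefficients. The maximum power of Ref.~\cite{ZGT} is Eq.~(\ref{Pmax}) with $\Le_j^2$ replaced by $T_j\Sigma_j$. By Eq.~(\ref{strict}), it is smaller for every choice of parameters.

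At fixed $A_1$ and $A_2$, both lengths are values of one smooth function of $\gamma/T$. If $\gamma_c/\gamma_h=1+O(\ec)$, then $\Le_c/\Le_h=1+O(\ec)$ and
\begin{equation}
\label{univ}
\eta^*=\frac{\ec}{2}+\frac{\ec^2}{8}+O(\ec^3).
\end{equation}
When both damping coefficients tend to zero, Eq.~(\ref{weak}) gives
\begin{equation}
\label{Pweak}
\Pm\to\frac{\lambda_1T_h\ec^2}{32\pi}\frac{\Delta S^2}{\e^{\Delta S}-1},\qquad\eta^*\to\frac{2\ec}{4-\ec}.
\end{equation}
The power stays finite, and the efficiency takes the value that Schmiedl and Seifert found in the opposite, overdamped regime~\cite{SS}. In this limit Eq.~(\ref{univ}) holds for any ratio $\gamma_h/\gamma_c$.

We can also optimize the damping in closed form. The bound $\Le^2\ge2\phi_0\Delta A$ is attained exactly when $G'(\phi_0)=0$. Since $K'(\phi_0)=-\phi_0(\sigma_i^2+\sigma_f^2)$, the optimal coefficients are
\begin{equation}
\label{gstar}
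\gamma_h^*=\frac{2\lambda_1\zeta(1-\zeta)}{\phi_0(1+\zeta^2)},\qquad\gamma_c^*=\frac{T_c}{T_h}\gamma_h^* .
\end{equation}
They give
\begin{equation}
\label{Pbest}
\max_{\gamma_h,\gamma_c}\Pm=\frac{\lambda_1T_h\ec^2}{32\phi_0}\frac{\Delta S^2}{\e^{\Delta S}-1},
\end{equation}
again with $\eta^*=2\ec/(4-\ec)$.

We now turn to general controls. Equation~(\ref{tangent}) still holds on the cold branch, and on the hot branch if $\tau_h\ge\tau_0$. By Eq.~(\ref{floor}) it also holds for $\tau_h<\tau_0$, provided $\tau_h^*\ge2\tau_0$. This condition reads
\begin{equation}
\label{cond}
2\phi_hA_2\,\ec\Delta S\le\Le_h(\Le_h+\Le_c),
\end{equation}
where $\phi_h$ is the value of $\phi$ on the hot branch. Under Eq.~(\ref{cond}), no general control exceeds $\Pm$.

The condition covers a wide range. Along Eq.~(\ref{path}) the second term of Eq.~(\ref{grushin}) alone gives $\Le_h^2\ge\phi_h\Delta A$, and Eq.~(\ref{sandwich}) gives $\Le_h\Le_c\ge2\phi_0\Delta A$. Hence Eq.~(\ref{cond}) holds for all damping coefficients if
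\begin{equation}
\ec\Delta S\le(1-\zeta)\left(\frac12+\frac{\phi_0}{\pi}\right).
\end{equation}
For $\zeta=0.3$ this includes all $\ec\le0.47$. If $\gamma_h\ge\gamma_h^*$, then $\phi_h\le\phi_0$, and Eq.~(\ref{sandwich}) shows that $\ec\Delta S<2(1-\zeta)$ suffices. By Eq.~(\ref{weak}) the same is true at sufficiently weak damping. This last inequality holds for every $\ec$ when $\Delta S\le3/2$.

When Eq.~(\ref{cond}) fails, Eq.~(\ref{fast}) and the same optimization of durations still give
\begin{equation}
\label{Pgen}
P\le\max_{A_1<A\le A_2}\frac{[T_h\ln(A/A_1)-T_c\Delta S]_+^2}{4[\Le_h(A)+\Le_c]^2},
\end{equation}
where $[z]_+=\max(z,0)$. We have not shown that an exactly closed cycle attains this bound if the maximum lies at $A<A_2$.

Finally, Appendix~\ref{app:C} proves that
\begin{equation}
\label{ceiling}
P<\frac{\lambda_1T_h\ec^2}{32}
\end{equation}
for all general controls, damping coefficients and compression ratios, with no further condition. The constant is optimal, because Eq.~(\ref{Pbest}) tends to this value as $\Delta S\to0$. At $\Delta S=3/2$, the zero-damping limit~(\ref{Pweak}) is about one fifth of this ceiling.

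\section{\label{sec:front}POWER AT ANY GIVEN EFFICIENCY}

The improvement extends to the whole power-efficiency curve. We use the supporting-line parametrization of the low-dissipation model, for which we refer to Ye {\it et al}.~\cite{Ye} and the work cited there. For $r>\sqrt{T_c/T_h}$, define
\begin{equation}
\Pi(r)=\frac{(r^2T_h-T_c)^2\Delta S^2}{4(r\Le_h+\Le_c)^2}.
\end{equation}
Repeating Eq.~(\ref{tangent}) with $W_h$, $\Le_h$ and $\Pm$ replaced by $r^2W_h$, $r\Le_h$ and $\Pi$, we find for all quadratic controls
\begin{equation}
\label{support}
r^2Q_h-Q_c\le\Pi(r)(\tau_h+\tau_c).
\end{equation}
Cycloidal shortcuts attain equality at $\tau_h(r)=r\Le_h/\sqrt\Pi$ and $\tau_c(r)=\Le_c/\sqrt\Pi$.

These cycles have $Q_h>T_h\Delta S/2$ and $Q_c=T_c\Delta S+\Le_c\sqrt\Pi$. Their efficiency is continuous in $r$, tends to $\ec$ as $r\to\sqrt{T_c/T_h}$, and is negative at large $r$. It therefore takes every value in $(0,\ec)$. Substituting $Q_c=(1-\eta)Q_h$ in Eq.~(\ref{support}), we obtain the maximum power at efficiency $\eta$,
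\begin{equation}
\label{front}
P^*(\eta)=\min_{r>\sqrt{1-\eta}}\frac{\eta\,\Pi(r)}{r^2-1+\eta}.
\end{equation}

The same formula with $T_j\Sigma_j$ in place of $\Le_j^2$ gives the optimum $P^*_{\mathrm{iso}}(\eta)$ of the engine in Ref.~\cite{ZGT}. Comparing the two expressions for $\Pi$ shows that
\begin{equation}
\label{gain}
\frac{P^*(\eta)}{P^*_{\mathrm{iso}}(\eta)}\ge\min_{j=h,c}\frac{T_j\Sigma_j}{\Le_j^2}>1
\end{equation}
for every $\eta\in(0,\ec)$. By Eqs.~(\ref{Sigma}) and~(\ref{weak}), this factor diverges as both damping coefficients vanish.

For general controls, Eq.~(\ref{floor}) preserves Eq.~(\ref{support}) whenever $\tau_h(r)\ge2\tau_0$. The duration
\begin{equation}
\tau_h(r)=\frac{2\Le_h(\Le_h+\Le_c/r)}{(T_h-T_c/r^2)\Delta S}
\end{equation}
decreases with $r$, and each $\eta\in[\eta^*,\ec)$ is reached at some $r\le1$. Thus, under Eq.~(\ref{cond}), Eq.~(\ref{front}) is the exact maximum over general controls on this whole range of efficiencies.

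\section{\label{sec:comp}COMPARISON WITH EARLIER ENGINES}

Take $\gamma_h=\gamma_c=\gamma$. The optimized engines of Refs.~\cite{ZGT,Chen22,DKL,CQ} approach, at weak damping, the Curzon-Ahlborn power
\begin{equation}
\Pca=\frac\gamma4\left(\sqrt{T_h}-\sqrt{T_c}\right)^2 .
\end{equation}
A short argument, in the spirit of the entropic bounds of Refs.~\cite{SST,DS}, shows that they cannot exceed it at any damping. We allow any cycle with $T_c\le T(t)\le T_h$. For a constant $T_0$, its output work equals $\oint(\dot Q-T_0\dot S)\,\dd t$.

First, suppose that the state is in instantaneous equilibrium at the bath temperature, as in Refs.~\cite{ZGT,Chen22}. Then $\theta=1/I=T$. Equation~(\ref{identity}) with $\mu=T-T_0$ and $T_0=\sqrt{T_hT_c}$ gives
\begin{equation}
\dot Q-T_0\dot S\le\frac{\gamma(T-T_0)^2}{4T}\le\Pca ,
\end{equation}
so that $P\le\Pca$.

Second, allow any state and any $a(t)\ge0$. Equations~(\ref{Qdot}), (\ref{Sdot}) and~(\ref{three}) give
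\begin{equation}
\begin{aligned}
\dot Q-T_0\dot S&\le\gamma\left[(T+T_0)a-a^2\theta-TT_0/\theta\right]\\
&\le\gamma a\left(\sqrt T-\sqrt{T_0}\right)^2 .
\end{aligned}
\end{equation}
Choosing $2\sqrt{T_0}=\sqrt{T_h}+\sqrt{T_c}$, we obtain
\begin{equation}
\label{resource}
P\le\bar a\,\Pca ,
\end{equation}
where $\bar a$ is the time average of $a$. Engines driven by a potential alone have $a=1$, so they also obey $P\le\Pca$, whatever the potential.

The cycloidal engine exceeds this value by a factor of order $\lambda_1/\gamma$ at weak damping, as Eq.~(\ref{Pweak}) shows. The gain is already substantial for the parameters $\zeta=0.3$ and $\lambda_1/\gamma=10\pi$ used in Ref.~\cite{ZGT}. At $\ec=0.3$, Eq.~(\ref{sandwich}) gives $\Le_{h,c}^2<0.475\,T_h/\gamma$. Hence $\Pm>0.19\,\gamma T_h\ec^2$, while $\Pca<0.075\,\gamma T_h\ec^2$. The power is more than $2.5$ times that of any engine in the two classes above.

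Equation~(\ref{resource}) also identifies the price. Any engine with this power needs $\bar a$ at least of order $\lambda_1/\gamma$, that is, a small effective mass $1/a$. Our protocol uses no more than this order. Along Eq.~(\ref{path}), $\gamma(\dot\sigma^2+k^2\sigma^2)=\Le^2/\tau^2$, so $\sigma^2\le\Le^2/(\gamma\phi^2)$, and Eq.~(\ref{fields}) gives $a=O(\lambda_1/\gamma)$. The mechanism is related to accelerating isothermal processes by tuning the system-bath coupling~\cite{Pancotti}, although here $\gamma$ is fixed and only the system Hamiltonian changes. The relative gain over Ref.~\cite{ZGT} disappears at strong damping, and also for $\Delta S\to0$ at fixed damping, where the cycloid shrinks to a straight segment.

\section{\label{sec:con}CONCLUSION}

We have found the minimum dissipation of an underdamped oscillator under the control fields used by shortcuts to isothermality. The minimum is $\Le^2/\tau$, with $\Le$ given by Eq.~(\ref{L}), and it is reached by a cycloidal shortcut that leaves the instantaneous equilibrium states. The same process is optimal among all controls~(\ref{general}) for every compression and for every expansion with $\tau\ge\tau_0$. The resulting engine has more power than that of Ref.~\cite{ZGT} at every efficiency, and its power remains finite as the damping vanishes.

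These statements concern cycles through four prescribed equilibrium states, with unbounded control amplitudes. As in earlier shortcut engines, we count the work done on the particle but not the cost of operating the apparatus. The optimum under a bound on $a(t)$ at finite damping remains open. A series RLC circuit with tunable inductance and capacitance~\cite{FDE} is a natural setting for a test, since the protocol can be written in terms of a time-dependent mass and stiffness alone (Appendix~\ref{app:A}).

\appendix

\section{\label{app:A}Details of the optimal protocol}

To prove Eq.~(\ref{wirt}), let $\omega=|k|\tau$ and write $\sigma=\sigma_\omega+f$ with $f(0)=f(1)=0$. Primes on $\sigma$ and $f$ denote derivatives with respect to $\tilde t$. Since $\sigma_\omega''=-\omega^2\sigma_\omega$, integration by parts gives
\begin{equation}
\int_0^1(\sigma'^2-\omega^2\sigma^2)\,\dd\tilde t=\left[\sigma_\omega\sigma_\omega'\right]_0^1+\int_0^1(f'^2-\omega^2f^2)\,\dd\tilde t .
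\end{equation}
The boundary term equals $K(\omega)$. By Wirtinger's inequality $\int_0^1f'^2\ge\pi^2\int_0^1f^2$, the last integral is positive unless $f=0$.

Because $\sigma_\omega$ is a stationary point of this functional, $\dd K/\dd\omega=-2M(\omega)$, where
\begin{equation}
\label{M}
\begin{aligned}
M(\omega)={}&\omega\int_0^1\sigma_\omega^2\,\dd\tilde t\\
={}&\frac{(\sigma_f-\sigma_i)^2(\omega-\sin\omega)}{8\sin^2(\omega/2)}\\
&+\frac{(\sigma_f+\sigma_i)^2(\omega+\sin\omega)}{8\cos^2(\omega/2)} .
\end{aligned}
\end{equation}
The function $z\cot z$ decreases on $(0,\pi)$, so $\sin(\omega\tilde t)/\sin\omega$ increases with $\omega$ for $0<\tilde t<1$. Hence $\sigma_\omega$ is positive and increases with $\omega$, and $\dd M/\dd\omega>0$. Moreover, $M(0)=0$ and $M\to\infty$ as $\omega\to\pi$. The derivative $\dd G/\dd\omega=2(\Delta A-\gamma M)$ is therefore strictly decreasing and has exactly one zero, which is Eq.~(\ref{phi}). This zero depends smoothly on the parameters and increases with $\Delta A/\gamma$.

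Next we verify Eq.~(\ref{fields}). Under quadratic controls the moments $X=\langle x^2\rangle$, $Y=\langle xp\rangle$ and $Z=\langle p^2\rangle$ obey
\begin{equation}
\begin{aligned}
\dot X&=2(aY+bX),\\
\dot Y&=aZ-cX-\gamma(aY+bX),\\
\dot Z&=-2(bZ+cY)-2\gamma(aZ+bY)+2\gamma T .
\end{aligned}
\end{equation}
Insert $X=\sigma^2$, $Y=0$ and $Z=A^2/\sigma^2$. The first equation holds by the choice of $b$. The second holds because $aZ=T-kA=(c+\gamma b)X$. The third becomes $\dot Z=-2bZ+2\gamma kA$, which is equivalent to $\dot A=\gamma k\sigma^2$.

The fields jump at the two ends. These jumps exchange no heat, and their work is included in $W_d$. They can be removed by replacing $\tilde t$ with a smooth increasing function $g(\tilde t)$ that maps $[0,1]$ onto itself with $g'(0)=g'(1)=0$, and replacing $k$ with $kg'$. The verification above does not require a constant $k$. The Hamiltonian then equals $H_o$ at both ends, and $W_d$ is multiplied by $\int_0^1g'^2\,\dd\tilde t$, which can be arbitrarily close to one.

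The coefficient $a$ in Eq.~(\ref{fields}) is positive in every compression, and in expansions with $\tau>\tau_0/2$. In these cases the change of momentum $p\to p+bx/a$ removes the $xp$ term without changing $x(t)$ or the heat. What remains is an ordinary Langevin oscillator with mass $1/a$ and stiffness $c-b^2/a-\dd(b/a)/\dd t$, which need not be positive at all times. For the smoothed protocol $b$ vanishes at both ends, so the end states are unchanged.

\section{\label{app:B}Sharpness of the bound for fast expansions}

Fix a small $\delta>0$ and proceed in three steps.

First, follow the cycloidal shortcut from $(\sigma_i,A_i)$ to $(\sigma_f,A_*)$ in time $\tau-2\delta$. The absorbed heat is
\begin{equation}
\label{Qfirst}
T\ln\frac{A_*}{A_i}-\frac{\Le^2(A_*)}{\tau-2\delta}.
\end{equation}
Now $x$ and $p$ are independent Gaussians with variances $\sigma_f^2$ and $\theta_*=A_*^2/\sigma_f^2<T$.

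Second, set $a=B=0$ and apply the force $h(x/\varepsilon)/\delta$ for a time $\delta$, where $h$ is smooth and has period one. The position is frozen, and Eq.~(\ref{Qdot}) gives $\dot Q=0$. The momentum gains $h(x/\varepsilon)$ plus independent thermal noise of variance $2\gamma T\delta$. By the Riemann-Lebesgue lemma, $x/\varepsilon$ modulo one becomes uniform and independent of $x$ as $\varepsilon\to0$. Smooth periodic functions are dense in $L^2[0,1]$, so $h$ can approximate the quantile function of a centered Gaussian with variance $T-\theta_*-2\gamma T\delta>0$. Along a suitable sequence of $h$ and $\varepsilon$, the state thus converges weakly, together with its second moments, to the final equilibrium state $\rho_{\mathrm{eq}}$. Equivalently, its quadratic Wasserstein distance $d$ from $\rho_{\mathrm{eq}}$ tends to zero~\cite{Villani}.

Third, hold $H=H_o(\lambda_f)$ for a time $\delta$. The transition kernel is Gaussian, with a fixed nondegenerate covariance and a mean linear in the starting point $z=(x,p)$. The relative entropy between the kernels started at $z$ and $z'$ is therefore at most $C_\delta|z-z'|^2$ for some constant $C_\delta$. Joint convexity of relative entropy~\cite{CT}, applied to an optimal coupling, bounds the relative entropy of the final state with respect to $\rho_{\mathrm{eq}}$ by $C_\delta d^2\to0$. The second moments also converge. Hence the heat of this step tends to zero, and the final entropy tends to its equilibrium value.

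The total heat thus tends to Eq.~(\ref{Qfirst}). Letting $\delta\to0$ afterwards, $W_d$ tends to the right-hand side of Eq.~(\ref{fast}).

\section{\label{app:C}Derivation of the ceiling on power}

Apply Eq.~(\ref{master}) with $k=\phi_0/\tau_h$ on the hot branch and $k=-\phi_0/\tau_c$ on the cold branch. The terms with $K$ vanish. Writing $A=A_1\e^s$, we obtain
\begin{equation}
\begin{aligned}
Q_h-Q_c\le\int_0^{\Delta S}\dd s\,\Big[&T_h-T_c-\frac{2\phi_0A}{\tau_c}\\
&-\min\Big(\frac{2\phi_0A}{\tau_h},T_h\Big)\Big].
\end{aligned}
\end{equation}
The integrand is negative wherever the minimum equals $T_h$. Elsewhere we use $1/\tau_h+1/\tau_c\ge4/\tau$, now with $\tau=\tau_h+\tau_c$. In both cases the integrand is at most $[T_h-T_c-8\phi_0A_1\e^s/\tau]_+$.

If this function vanishes identically, then $P\le0$. Otherwise it is positive up to some $s_1\in(0,\Delta S]$, and
\begin{equation}
\begin{aligned}
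P&\le\frac{(T_h-T_c)s_1}{\tau}-\frac{8\phi_0A_1(\e^{s_1}-1)}{\tau^2}\\
&\le\frac{(T_h-T_c)^2}{32A_1}\,\frac{s_1^2}{\phi_0(\e^{s_1}-1)} .
\end{aligned}
\end{equation}
Since $1/\cosh s>\e^{-s}$ for $s>0$, Eq.~(\ref{phi0}) gives $\phi_0>1-\e^{-s_1}$. Therefore $\phi_0(\e^{s_1}-1)>4\sinh^2(s_1/2)>s_1^2$. With $A_1=T_h/\lambda_1$, this proves Eq.~(\ref{ceiling}).

\begin{thebibliography}{99}
\bibitem{CA} F. L. Curzon and B. Ahlborn, Am. J. Phys. \textbf{43}, 22 (1975).
\bibitem{SS} T. Schmiedl and U. Seifert, Europhys. Lett. \textbf{81}, 20003 (2008).
\bibitem{ELV} M. Esposito, K. Lindenberg, and C. Van den Broeck, Phys. Rev. Lett. \textbf{102}, 130602 (2009).
\bibitem{EKLV} M. Esposito, R. Kawai, K. Lindenberg, and C. Van den Broeck, Phys. Rev. Lett. \textbf{105}, 150603 (2010).
\bibitem{HR} V. Holubec and A. Ryabov, J. Stat. Mech. (2016) 073204.
\bibitem{Ma} Y.-H. Ma, D. Xu, H. Dong, and C.-P. Sun, Phys. Rev. E \textbf{98}, 042112 (2018).
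\bibitem{Zhai} R. X. Zhai, \emph{Geometric formulation of power-efficiency bounds in Carnot-like engines}, arXiv:2605.02732.
\bibitem{ZGT} X.-H. Zhao, Z.-N. Gong, and Z. C. Tu, \emph{Microscopic low-dissipation heat engine via shortcuts to adiabaticity and shortcuts to isothermality}, arXiv:2206.02337.
\bibitem{Ye} Z. Ye, X. Sheng, Y. Hu, Z. Liu, and X.-Y. Wu, \emph{Efficiency cost of maximum-power time allocation in low-dissipation heat engines}, arXiv:2612.48755.
\bibitem{LQT} G. Li, H. T. Quan, and Z. C. Tu, Phys. Rev. E \textbf{96}, 012144 (2017).
\bibitem{LCSD} G. Li, J.-F. Chen, C. P. Sun, and H. Dong, Phys. Rev. Lett. \textbf{128}, 230603 (2022).
\bibitem{Jar} C. Jarzynski, Phys. Rev. A \textbf{88}, 040101(R) (2013).
\bibitem{Tu14} Z. C. Tu, Phys. Rev. E \textbf{89}, 052148 (2014).
\bibitem{Chen22} J.-F. Chen, Phys. Rev. E \textbf{106}, 054108 (2022).
\bibitem{DKL} A. Dechant, N. Kiesel, and E. Lutz, Europhys. Lett. \textbf{119}, 50003 (2017).
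\bibitem{CQ} J.-F. Chen and H. T. Quan, Phys. Rev. E \textbf{110}, L042105 (2024).
\bibitem{CHM} M. Chatterjee, V. Holubec, and R. Marathe, \emph{Optimal constrained control for generally damped Brownian heat engines}, arXiv:2501.19124.
\bibitem{Aurell} E. Aurell, C. Mej\'ia-Monasterio, and P. Muratore-Ginanneschi, Phys. Rev. Lett. \textbf{106}, 250601 (2011).
\bibitem{DSak} A. Dechant and Y. Sakurai, \emph{Thermodynamic interpretation of Wasserstein distance}, arXiv:1912.08405.
\bibitem{Sabbagh} R. Sabbagh, O. Movilla Miangolarra, and T. T. Georgiou, \emph{Wasserstein speed limits for Langevin systems}, arXiv:2312.07788.
\bibitem{Watabe} F. Watabe and K. Okuda, \emph{Lower bound of entropy production in an underdamped Langevin system with normal distributions}, arXiv:2411.02876.
\bibitem{CT} T. M. Cover and J. A. Thomas, \emph{Elements of Information Theory}, 2nd ed. (Wiley, Hoboken, 2006).
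\bibitem{ABB} A. Agrachev, D. Barilari, and U. Boscain, \emph{A Comprehensive Introduction to Sub-Riemannian Geometry} (Cambridge University Press, Cambridge, 2019).
\bibitem{SST} N. Shiraishi, K. Saito, and H. Tasaki, Phys. Rev. Lett. \textbf{117}, 190601 (2016).
\bibitem{DS} A. Dechant and S.-i. Sasa, Phys. Rev. E \textbf{97}, 062101 (2018).
\bibitem{Pancotti} N. Pancotti, M. Scandi, M. T. Mitchison, and M. Perarnau-Llobet, Phys. Rev. X \textbf{10}, 031015 (2020).
\bibitem{FDE} N. Freitas, J.-C. Delvenne, and M. Esposito, Phys. Rev. X \textbf{10}, 031005 (2020).
\bibitem{Villani} C. Villani, \emph{Optimal Transport: Old and New} (Springer, Berlin, 2009), Theorem 6.9.
\end{thebibliography}

\end{document}
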